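# Short proofs of the closedness theorems for the Effros–Maréchal topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fima, Le Maître, Mukherjee and Patri showed that amenability, the Haagerup property and upper bounds on the Cowling–Haagerup constant pass to Effros–Maréchal limits of subalgebras with state-preserving conditional expectations. We prove this directly from the definition of the topology. A one-line Hilbert space estimate replaces the continuous selection theorem and the theory of upper and lower limits on which earlier proofs rest. No modular theory is used. We also give short proofs of their Polishness and genericity theorems, and we simplify and correct their theorem on relative amenability.

## 1. Results

Let $M$ be a von Neumann algebra with a faithful normal state $\varphi$. It acts on its GNS space $H$, with cyclic and separating unit vector $\Omega$. Write $\|x\|_\varphi=\|x\Omega\|$.

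Let $\mathcal S(M)$ be the set of unital von Neumann subalgebras of $M$. Its *Effros–Maréchal topology* is the weakest one making $N\mapsto\|\omega|_N\|$ continuous for every $\omega\in M_*$.

A conditional expectation onto $N$ is a unital completely positive (ucp) map $M\to N$ that fixes $N$ pointwise. Let $\mathcal E_\varphi$ be the set of $N\in\mathcal S(M)$ admitting a $\varphi$-preserving conditional expectation $E_N$. Let $e_N$ be the projection onto $\overline{N\Omega}$.

For $N,P\in\mathcal E_\varphi$ we use the usual definitions.

* $N$ is *amenable* (semidiscrete) if $\mathrm{id}_N$ is a pointwise ultraweak limit of compositions $N\to M_n(\mathbb C)\to N$ of normal ucp maps.

* For $P\subseteq N$, the algebra $N$ has the *Haagerup property relative to $P$* if $\mathrm{id}_N$ is a pointwise $\|\cdot\|_\varphi$-limit of normal ucp $P$-bimodular maps $\Phi:N\to N$ with
$$\varphi\circ\Phi\le\varphi,\qquad \widehat\Phi\in\overline{\operatorname{span}}^{\|\cdot\|}(Ne_PN).$$
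Here $\widehat\Phi(x\Omega)=\Phi(x)\Omega$ for $x\in N$, and $\widehat\Phi=0$ on $(N\Omega)^\perp$. The case $P=\mathbb C$ is the Haagerup property.

* $\Lambda_{cb}(N)$ is the infimum of those $D$ for which $\mathrm{id}_N$ is a pointwise $\|\cdot\|_\varphi$-limit of normal finite-rank maps $\Phi:N\to N$ with $\|\Phi\|_{cb}\le D$.

* $N$ is *amenable relative to $P$ inside $M$* if $E_N$ extends to a ucp map $\langle M,e_P\rangle\to N$ [OP, Is].

The main theorem is the following. It needs no separability assumption.

**Theorem 1.**

**(a)** *The set $\mathcal E_\varphi$ is closed in $\mathcal S(M)$. In $\mathcal E_\varphi$, we have $N_i\to N$ if and only if $E_{N_i}\to E_N$ pointwise. Pointwise convergence may be taken in any of the ultraweak, weak, strong, strong-$*$ or $\|\cdot\|_\varphi$ topologies.*

**(b)** *Fix $P\in\mathcal E_\varphi$ and $C\ge0$. Each of the following conditions on $N$ defines a closed subset of $\mathcal E_\varphi$, and hence of $\mathcal S(M)$:*

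1. *$N$ is amenable;*
2. *$N$ contains $P$ and has the Haagerup property relative to $P$;*
3. *$\Lambda_{cb}(N)\le C$;*
4. *$N$ is amenable relative to $P$ inside $M$.*

Part (a) contains Theorems 1.1 and 4.7 of [FLMP]. Items (1)–(3) are its closedness theorem, Theorem 1.3, together with the relative version, Theorem 5.7. Item (4) is the corrected form of its Theorem 5.5; see Section 6.

We also prove the other two principal results of that paper.

**Theorem 2** ([FLMP, Theorems 1.2 and 4.3(1)]). *Let $L$ be a von Neumann algebra with a faithful normal state $\psi$, and suppose $M_*$ and $L_*$ are separable. On the set of ucp maps $\Phi:M\to L$ with $\psi\circ\Phi=\varphi$, the pointwise strong, strong-$*$ and $\|\cdot\|_\psi$ topologies coincide and are Polish. When $(L,\psi)=(M,\varphi)$, the conditional expectations form a closed subset.*

**Theorem 3** (cf. [FLMP, Theorems 6.2 and 6.4]). *The subalgebras with no normal conditional expectation are dense in $\mathcal S(M)$ if and only if $M$ is not finite. In that case $\mathcal S(M)\setminus\mathcal E_\varphi$ is open and dense for every faithful normal state $\varphi$.*

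### Previous proofs

Theorem 1(a) is due to Haagerup and Winsløw [HW, Section 2], building on Tsukada [Ts]. I know of two earlier proofs.

* The original one first characterizes Effros–Maréchal convergence by upper and lower limits of von Neumann algebras [HW, Theorem 2.8]. It then applies Tsukada's convergence theorem.
* The proof in [FLMP] gets closedness from Takesaki's theorem on modular invariance. It gets convergence from a best-approximation argument that uses the Haagerup–Winsløw continuous selection theorem. That theorem is proved in [HW], and again in [FLMP0] through Michael's selection theorem.

For subalgebras of a $\mathrm{II}_1$ factor, Brown [Br, Corollary 3.6] treated $\Lambda_{cb}$ and the Haagerup property in terms of lower limits. In the finite case, closedness was proved for amenability in [AHO] and for the Haagerup property in [JV]. The general statements (1)–(3) are from [FLMP], where they rest on (a). Relative amenability is treated there through continuous cores, Isono's theorems, Connes fusion and weak containment.

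### What is new

The contribution is a simpler proof of Theorem 1. Its main step is the inequality
$$\|u-E_Q(u)\|_\varphi^2\le 1-\|\varphi(u^*\,\cdot\,)|_Q\|^2\qquad(u\in M\text{ unitary},\ Q\in\mathcal E_\varphi).$$
The right side is continuous in $Q$ by the definition of the topology, and it vanishes when $u\in Q$. With this inequality and one compactness argument, we need no selection theorem, no upper or lower limits, and neither Tsukada's nor Takesaki's theorem.

The same compactness argument proves (4) in three sentences. It also proves Theorem 2 without passing through spaces of Lipschitz maps.

Several ideas are borrowed. Using unitaries to turn weak approximation into strong approximation goes back to [HW]. The compression $\Phi\mapsto E_N\Phi E_{N_i}$ is the one used in [JV] and [FLMP]; we apply it once for all three properties. The shift construction in Theorem 3 is from [FLMP], but an explicit subalgebra replaces their appeal to Takesaki's characterization of finite algebras. The groups in Section 6 come from Monod and Popa [MP].

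## 2. Tools

Inner products are linear in the first variable. For $\xi\in H$ put $\omega_\xi(x)=\langle x\Omega,\xi\rangle$, so that $\|\omega_\xi\|\le\|\xi\|$. We use three elementary facts.

**(F1)** On bounded subsets of $M$, the norm $\|\cdot\|_\varphi$ induces the strong topology, because $M'\Omega$ is dense. On such sets the weak and ultraweak topologies agree.

**(F2)** The $\omega_\xi$ form a subspace of $M_*$ that separates the points of $M$. By Hahn–Banach it is norm dense. Since $\omega\mapsto\|\omega|_N\|$ is $1$-Lipschitz for every $N$, convergence in $\mathcal S(M)$ can be tested on the $\omega_\xi$.

**(F3)** The ucp maps from a unital C\*-algebra into a von Neumann algebra form a compact set for pointwise ultraweak convergence. This follows from Banach–Alaoglu and Tychonoff.

Let $N\in\mathcal E_\varphi$. Conditional expectations are bimodular, so $\varphi(y^*x)=\varphi(y^*E_N(x))$ and $E_N(xy)=E_N(x)y$ for $x\in M$ and $y\in N$. Hence
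$$E_N(x)\Omega=e_Nx\Omega,\qquad e_Nxe_N=E_N(x)e_N=e_NE_N(x).\tag{2.1}$$
In particular, $E_N$ is unique and contracts $\|\cdot\|_\varphi$. Also $\omega_\xi\circ E_N=\omega_{e_N\xi}$, so $E_N$ is normal by (F2). Since $E_N$ maps the unit ball of $M$ onto that of $N$,
$$\|\omega_\xi|_N\|=\|\omega_{e_N\xi}\|\le\|e_N\xi\|.\tag{2.2}$$

For a net $(N_i)$ in $\mathcal E_\varphi$ we write $E_i=E_{N_i}$ and $e_i=e_{N_i}$.

## 3. Proof of Theorem 1

### Part (a)

Suppose that $N_i\in\mathcal E_\varphi$ and $N_i\to N\in\mathcal S(M)$.

*Step 1: $E_i(x)\to x$ strongly for every $x\in N$.* Let $u\in N$ be unitary. Then $\|\omega_{u\Omega}|_N\|=\omega_{u\Omega}(u)=1$. By Pythagoras and (2.2),
$$\|u-E_i(u)\|_\varphi^2=1-\|e_iu\Omega\|^2\le1-\|\omega_{u\Omega}|_{N_i}\|^2\longrightarrow0.$$
The unitaries span $N$, so the claim follows from (F1).

*Step 2: $N\in\mathcal E_\varphi$, and $E_i\to E_N$ pointwise ultraweakly.* By (F3), the net $(E_i)$ has a cluster point. Let $E:M\to M$ be any such point. It is ucp, it preserves $\varphi$, and it fixes $N$ by Step 1. If $\omega\in M_*$ vanishes on $N$, then for $x\in M$,
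$$|\omega(E_i(x))|\le\|\omega|_{N_i}\|\,\|x\|\longrightarrow0,$$
so $\omega(E(x))=0$. By Hahn–Banach, $E(M)\subseteq N$. Thus $N\in\mathcal E_\varphi$ and $E=E_N$. A net in a compact space with only one cluster point converges to it.

*Step 3: the modes of convergence, and the converse.* Now let $N_i,N\in\mathcal E_\varphi$, and assume only that $E_i\to E_N$ pointwise weakly. By (2.1), $e_i\to e_N$ weakly. Since these are projections,
$$\|(e_i-e_N)\xi\|^2=\langle e_i\xi,\xi\rangle+\langle e_N\xi,\xi\rangle-2\operatorname{Re}\langle e_i\xi,e_N\xi\rangle\longrightarrow0.$$
Thus $E_i\to E_N$ pointwise in $\|\cdot\|_\varphi$. These maps preserve adjoints, so by (F1) all the listed modes of convergence agree. Finally, (2.2) gives
$$\|\omega_\xi|_{N_i}\|=\|\omega_{e_i\xi}\|\longrightarrow\|\omega_{e_N\xi}\|=\|\omega_\xi|_N\|.$$
Hence $N_i\to N$ by (F2). ∎

### Part (b)

Let $N_i\to N$ in $\mathcal E_\varphi$, where every $N_i$ satisfies the condition in question.

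*Items (1)–(3).* In (2), we have $P\subseteq N$, because $E_N(p)=\lim E_i(p)=p$ for $p\in P$. In (3), fix an arbitrary $D>C$.

In each case, let $\mathcal C(Q)$ be the class of approximating maps $Q\to Q$ in the definition. Take closures in the pointwise topology specified there. We know that $\mathrm{id}_{N_i}\in\overline{\mathcal C(N_i)}$, and we must show that $\mathrm{id}_N\in\overline{\mathcal C(N)}$.

The map
$$T_i(\Phi)=E_N\circ\Phi\circ E_i|_N$$
is continuous, since $E_N$ is normal and contracts $\|\cdot\|_\varphi$. It sends $\mathcal C(N_i)$ into $\mathcal C(N)$. Indeed, composing with normal ucp maps preserves matrix factorizations, finite rank and bounds on the cb-norm. In (2), both expectations are also $P$-bimodular and preserve $\varphi$. Moreover $\widehat{T_i(\Phi)}=e_N\widehat\Phi e_N$, and (2.1) with $e_P\le e_N$ gives
$$e_N(ae_Pb)e_N=E_N(a)\,e_P\,E_N(b)\qquad(a,b\in N_i).$$

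It follows that $T_i(\mathrm{id}_{N_i})=E_NE_i|_N$ lies in $\overline{\mathcal C(N)}$. By Step 1, these maps converge to $\mathrm{id}_N$.

*Item (4).* Let $\Theta_i:\langle M,e_P\rangle\to N_i$ be a ucp extension of $E_i$. By (F3), the net $(E_N\Theta_i)$ has a ucp cluster point $\Theta:\langle M,e_P\rangle\to N$. For $x\in M$, part (a) gives $E_N\Theta_i(x)=E_NE_i(x)\to E_N(x)$, so $\Theta$ extends $E_N$. ∎

## 4. Proof of Theorem 2

The three topologies agree by (F1), because ucp maps are contractive and preserve adjoints.

Let $(H_\psi,\Omega_\psi)$ be the GNS space of $\psi$. Both GNS spaces are separable. Choose a $\|\cdot\|_\varphi$-dense sequence $(x_k)$ in $M$, and put
$$j(\Phi)=(\Phi(x_k)\Omega_\psi)_k\in H_\psi^{\mathbb N}.$$
The Schwarz inequality $\Phi(x)^*\Phi(x)\le\Phi(x^*x)$ gives $\|\Phi(x)\|_\psi\le\|x\|_\varphi$. Hence, for state-preserving ucp maps $\Phi$ and $\Psi$,
$$\|\Phi(x)-\Psi(x)\|_\psi\le2\|x-x_k\|_\varphi+\|\Phi(x_k)-\Psi(x_k)\|_\psi.$$
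So $j$ is a homeomorphism onto its image.

If $j(\Phi_n)\to\zeta$, take a cluster point $\Phi$ of $(\Phi_n)$ by (F3). It is ucp and state-preserving, and $j(\Phi)=\zeta$. The image of $j$ is therefore closed in the Polish space $H_\psi^{\mathbb N}$, so it is Polish.

For the last assertion, suppose $E_i\to\Phi$ pointwise strongly. We have $E_i(xE_i(y))=E_i(x)E_i(y)$, and
$$\|E_i(xE_i(y))-E_i(x\Phi(y))\|_\varphi\le\|x\|\,\|E_i(y)-\Phi(y)\|_\varphi\longrightarrow0.$$
Passing to the limit gives $\Phi(x\Phi(y))=\Phi(x)\Phi(y)$. Thus $\Phi$ is idempotent and its range is a unital $*$-algebra. This range is the fixed-point set of a $\|\cdot\|_\varphi$-continuous map, so it is strongly closed. Hence $\Phi$ is a conditional expectation onto a von Neumann subalgebra. ∎

## 5. Proof of Theorem 3

If $M$ is finite, it has a faithful normal tracial state. Every von Neumann subalgebra then has a normal trace-preserving conditional expectation [Um].

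Suppose $M$ is not finite. Choose an isometry $s\in M$ with $f=1-ss^*\ne0$. The elements $s^jfs^{*k}$, for $j,k\ge0$, are matrix units. They give a normal injective $*$-homomorphism
$$\pi:B(L^2(0,\infty))\to M,$$
which need not be unital. For $t>0$, let $S_t$ be the right shift by $t$ on $L^2(0,\infty)$, and put
$$v_t=1-\pi(1)+\pi(S_t),\qquad p_t=\pi(1_{(0,t)}),\qquad A_t=\pi(L^\infty(0,t)).$$
Then $v_t^*v_t=1$ and $v_tv_t^*=1-p_t$. As $t\to0$, we have $v_t^*\to1$ and $p_t\to0$ strongly. Given $N\in\mathcal S(M)$, set
$$N_t=v_tNv_t^*\oplus A_t\in\mathcal S(M).$$

*The algebras $N_t$ converge to $N$.* The unit ball of $N_t$ consists of the elements $v_txv_t^*+a$, with $x\in N$ and $a\in A_t$ contractions. For these,
$$|\omega_\xi(v_txv_t^*+a)-\omega_\xi(x)|\le\|v_t^*\Omega-\Omega\|\,\|\xi\|+\|v_t^*\xi-\xi\|+\|p_t\xi\|.$$
The bound tends to $0$ and does not depend on $x$ or $a$. So $N_t\to N$ by (F2).

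*No conditional expectation $E:M\to N_t$ is normal.* This is the classical diagonal argument (cf. [KS]). Let $r$ be the rank-one projection onto a unit vector $\eta\in L^2(0,t)$. Partition $(0,t)$ into $m$ intervals whose indicators $q_j$ satisfy $\|q_j\eta\|^2=1/m$. The projections $\pi(q_j)$ are central in $N_t$ and sum to $p_t$, so
$$E(\pi(r))=\sum_j\pi(q_j)E(\pi(r))\pi(q_j)=E\Big(\pi\Big(\sum_jq_jrq_j\Big)\Big).$$
The last expression has norm at most $1/m$. Since $m$ is arbitrary, $E(\pi(r))=0$. But $p_t$ is an orthogonal sum of such projections $\pi(r)$, while $E(p_t)=p_t\neq0$. So $E$ is not normal.

This proves density. In particular, $\mathcal S(M)\setminus\mathcal E_\varphi$ is dense, and it is open by Theorem 1(a). ∎

The hypothesis on the centralizer in [FLMP, Theorem 6.2] is therefore unnecessary.

## 6. Why relative amenability must be taken inside $M$

For $P\subseteq N$, call $N$ *intrinsically amenable relative to $P$* if there is a conditional expectation onto $N$ from the basic construction $\langle N,e_P\rangle$ formed on $L^2(N)$. This implies amenability relative to $P$ inside $M$, by composing with $T\mapsto e_NTe_N$.

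Remark 5.4 of [FLMP] asserts that the two notions are equivalent. Their Theorem 5.5 is worded with the intrinsic notion, while its proof ends by establishing the notion inside $M$. The distinction matters.

**Proposition 4.** *The two notions differ. Moreover, the intermediate algebras $P\subseteq N\subseteq M$ that are intrinsically amenable relative to $P$ need not form a closed set, even when $M$ is finite with separable predual.*

*Proof.* We use [MP, Corollary 7]: for discrete groups $\Lambda\le\Gamma$, the algebra $L(\Gamma)$ is intrinsically amenable relative to $L(\Lambda)$ if and only if $\Gamma/\Lambda$ carries a $\Gamma$-invariant mean.

Let
$$K=\bigoplus_{j\in\mathbb Z}\mathbb F_2,\qquad K_+=\bigoplus_{j\ge0}\mathbb F_2,\qquad G_n=K\rtimes\langle t^n\rangle\quad(n\ge1),$$
where conjugation by $t$ moves coordinate $j$ to $j+1$. Take $M=L(G_1)$ with its trace, and put $P=L(K_+)$, $N_n=L(G_n)$ and $N=L(K)$.

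Each element of $G_1\setminus K$ lies in only finitely many $G_n$. Hence $e_{N_n}\to e_N$ strongly, and $N_n\to N$ by Theorem 1(a).

Fix $n$, and consider the sets
$$F_\ell=\{t^{-nm}K_+:\ell\le m<2\ell\}\subseteq G_n/K_+.$$
The stabilizer of $t^{-nm}K_+$ is $\bigoplus_{j\ge-nm}\mathbb F_2$. So each element of $K$ fixes $F_\ell$ pointwise for large $\ell$. Also $|F_\ell|=\ell$ and $|t^nF_\ell\,\triangle\,F_\ell|=2$. Any weak-$*$ cluster point of the uniform measures on the $F_\ell$ is therefore a $G_n$-invariant mean. Thus every $N_n$ is intrinsically amenable relative to $P$. The limit $N$ is not, because $K/K_+$ is a nonamenable group.

Finally, the case $n=1$ gives a conditional expectation $\langle M,e_P\rangle\to M$. Composing it with $E_N$ shows that $N$ is amenable relative to $P$ inside $M$. ∎

The faulty step in [FLMP, Remark 5.4] is the use of an embedding $\langle N,e_P\rangle\subseteq\langle M,e_P\rangle$ extending $N\subseteq M$. Such an embedding need not exist. Their Theorem 1.3 is not affected.
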